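\documentclass[reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\od}[2]{\frac{d #1}{d #2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Data assimilation for 2D B\'enard convection: a short proof]{A Short Proof that Horizontal Velocity Data Recover a 2D B\'enard Convection Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farhat, Lunasin and Titi showed that nudging only the horizontal velocity recovers, at an exponential rate, both the velocity and the temperature of two-dimensional B\'enard convection between stress-free walls. We give a simpler proof. By incompressibility, the gradient of the horizontal velocity has the same length as the vertical derivative of the whole velocity. The feedback therefore controls the supremum of the velocity error on vertical lines. The Cauchy--Schwarz inequality then yields one differential inequality, from which well-posedness and convergence follow for both usual types of interpolant at once. Convergence of the temperature gradient requires no further condition on the nudging parameter.
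\end{abstract}

\maketitle

\section{Introduction}\label{intro}

B\'enard convection is the motion of a fluid layer whose lower wall is kept warmer than its upper wall. In two dimensions and in the Boussinesq approximation, the velocity $u=(u_1,u_2)$, the pressure $p$ and the deviation $\theta$ of the temperature from the conduction profile satisfy
\begin{subequations}\label{Bous}
\begin{align}
&\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\theta\be_2,\qquad \nabla\cdot u=0,\\
&\partial_t\theta-\kappa\Delta\theta+u\cdot\nabla\theta=u_2
\end{align}
\end{subequations}
for $0<x_2<1$, where $\nu>0$ is the viscosity and $\kappa>0$ is the thermal diffusivity. All fields have period $L$ in $x_1$. The walls are impermeable, stress-free and isothermal:
\begin{equation}\label{bc}
u_2=\partial_2u_1=\theta=0\quad\text{at } x_2=0 \text{ and } x_2=1 .
\end{equation}
The long-time behavior of the B\'enard system was studied in \cite{FMT,Temam97} and, for these boundary conditions, in \cite{CJTW}.

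\subsection{The periodic formulation}
As in \cite{FLT}, we reflect across $x_2=0$ so that
\begin{equation}\label{sym}
u_1 \text{ and } p \text{ are even in } x_2,\qquad u_2 \text{ and } \theta \text{ are odd in } x_2 .
\end{equation}
This turns \eqref{Bous}--\eqref{bc} into \eqref{Bous} on the periodic box $\Omega=(0,L)\times(-1,1)$. Conversely, a periodic solution with the parities \eqref{sym} satisfies \eqref{bc}. We work on $\Omega$ from now on.

\subsection{Data assimilation from the horizontal velocity}
Azouani, Olson and Titi \cite{AOT} proposed to recover a solution of a dissipative equation from coarse observations by feeding the observed misfit back into the model. Farhat, Jolly and Titi \cite{FJT} showed that for B\'enard convection the temperature need not be observed. Farhat, Lunasin and Titi \cite{FLT16} showed that one velocity component suffices for the 2D Navier--Stokes equations; see \cite{BHLP} for magnetohydrodynamics. In \cite{FLT} they combined these two reductions in the algorithm
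\begin{subequations}\label{DA}
\begin{align}
&\partial_t v-\nu\Delta v+(v\cdot\nabla)v+\nabla q=\eta\be_2-\mu\,(I_hv_1-I_hu_1)\be_1,\qquad\nabla\cdot v=0,\\
&\partial_t\eta-\kappa\Delta\eta+v\cdot\nabla\eta=v_2,
\end{align}
\end{subequations}
with the parities \eqref{sym} and arbitrary initial data $(v_0,\eta_0)$. Here $\mu>0$ is the nudging parameter. The linear operator $I_h$ interpolates data of resolution $h$ and preserves evenness in $x_2$. It satisfies either
\begin{equation}\label{app}
\norm{\varphi-I_h\varphi}_{L^2}\le c_0h\norm{\varphi}_{H^1}\qquad\text{for }\varphi\in H^1,
\end{equation}
as low Fourier modes and volume averages do, or
\begin{equation}\label{app2}
\norm{\varphi-I_h\varphi}_{L^2}\le c_0h\norm{\varphi}_{H^1}+c_0^2h^2\norm{\varphi}_{H^2}\qquad\text{for }\varphi\in H^2,
\end{equation}
as nodal interpolation does.\footnote{We normalize $c_0$ as in the proofs of \cite{FLT}. The definitions displayed in the introduction of that paper carry different powers of $c_0$. Theorem numbers refer to its arXiv version.} The main result of \cite{FLT}, Theorems 3.1 and 3.2 there, states that \eqref{DA} is well posed and that $(v,\eta)$ converges exponentially to $(u,\theta)$, provided that $\mu$ is large and $\mu h^2$ is small. Cao, Jolly, Titi and Whitehead \cite{CJTW} later gave algebraic bounds for the norms of $(u,\theta)$ that enter these conditions.

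The proof in \cite{FLT} estimates the velocity error in both $L^2$ and $H^1$, and treats four trilinear terms by Ladyzhenskaya's inequality and interpolation. For the temperature gradient it increases $\mu$ and applies a generalized Gronwall lemma. The two types of interpolant are handled separately.

Our proof starts from the pointwise identity
\begin{equation}\label{identity}
\abs{\partial_2w}=\abs{\nabla w_1},
\end{equation}
valid for every divergence-free planar field $w$. If $w$ is the velocity error, the feedback damps the right side. Integrating \eqref{identity} vertically, we bound any product $fw$ in $L^2$ by the damped quantity times a mixed norm of $f$ (Lemma \ref{key}). This is the only nonlinear estimate needed for the main energy inequality. Indeed, vorticity and total temperature are both transported scalars, and the error in each is forced by the divergence of such a product. No $L^2$ balance for $w$ is needed, because the nonlinearity does not act on the mean of $w$. Finally, the mixed norm, unlike the $L^\infty$ norm, is controlled by the $H^1$ norm. The inequality that proves convergence therefore also proves uniqueness and continuous dependence.

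The tools have familiar sources. The vertical integration of the divergence-free condition appears in \cite[Lemma 2.5]{FLT}, where only the consequence $\norm{w_2}_{L^2}\le\norm{\nabla w_1}_{L^2}$ is retained. Estimating products by a supremum in the vertical direction is a standard device for the primitive equations; see, e.g., \cite{CT}. The cancellation in the vorticity equation is the classical enstrophy identity, which \cite{FLT} uses in polarized form. Weighted sums of velocity and temperature energies are common for this system; see, e.g., \cite{CJT}. Our last step is the averaging argument behind the uniform Gronwall lemma \cite{Temam97}. We use no result of \cite{FLT}.

\section{Preliminaries}\label{pre}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$. For periodic functions we set $\norm{\varphi}_{H^1}^2=\norm{\varphi}^2+\norm{\nabla\varphi}^2$ and $\norm{\varphi}_{H^2}^2=\norm{\varphi}_{H^1}^2+\norm{\Delta\varphi}^2$.

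Consider the divergence-free trigonometric polynomials $w$ with $w_1$ even and $w_2$ odd in $x_2$. Their closures in $L^2$, $H^1$ and $H^2$ are denoted by $H_0$, $V_0$ and $D(A_0)$. The corresponding closures of the scalar trigonometric polynomials that are odd in $x_2$ are $H_1$, $V_1$ and $D(A_1)$. We put $\norm{w}_{V_0}=\norm{w}_{H^1}$ and $\norm{\xi}_{V_1}=\norm{\nabla\xi}$. The operators $A_0$ and $A_1$ both act as $-\Delta$. We write $\cP_\sigma$ for the orthogonal projection onto $H_0$, and $B(u,v)=\cP_\sigma((u\cdot\nabla)v)$.

Let $\bar w=(\bar w_1,0)$ be the mean of $w\in H_0$ over $\Omega$. Apart from this constant mode, every Fourier mode of an element of $H_0$ or $H_1$ has vertical wave number at least $\pi$ in modulus. Hence $\pi\norm{\xi}\le\norm{\nabla\xi}$ on $V_1$, and the operator
\[
Sw=\bar w-\Delta w,\qquad w\in D(A_0),
\]
which is $A_0$ with the eigenvalue $0$ replaced by $1$, satisfies $S\ge1$. Consequently $\norm{S^{1/2}w}^2=\norm{\bar w}^2+\norm{\nabla w}^2$ is equivalent to $\norm{w}_{V_0}^2$, and
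\begin{equation}\label{S}
\norm{w}\le\norm{S^{1/2}w}\le\norm{Sw},\qquad \norm{w}_{H^2}\le2\norm{Sw}.
\end{equation}

The quantity damped by the feedback, and the mixed norm paired with it, are
\[
X(w)^2=(w_1\be_1,Sw)=\norm{\bar w}^2+\norm{\nabla w_1}^2,
\qquad
[f]^2=\esssup_{x_1}\int_{-1}^1 \abs{f}^2\,dx_2 .
\]
A periodic function of one variable differs from its mean by at most half of its total variation over a period. Applying this to $\int_{-1}^1\abs{f}^2\,dx_2$ gives
\begin{equation}\label{trace}
[f]^2\le L^{-1}\norm{f}^2+\norm{f}\,\norm{\partial_1f}
\end{equation}
for $f\in H^1(\Omega)$ periodic in $x_1$. Applying it in the other direction gives our main tool.

\begin{lemma}\label{key}
If $w\in V_0$ and $[f]<\infty$, then
\[
\norm{fw}\le[f]\,X(w).
\]
In particular, $\norm{w_1}_{H^1}\le2X(w)$.
\end{lemma}

\begin{proof}
By density we may assume that $w$ is smooth. Its mean on each vertical line is $\bar w$, because $w_2$ is odd and $\partial_1\int_{-1}^1w_1\,dx_2=-\int_{-1}^1\partial_2w_2\,dx_2=0$. Moreover $\partial_2w=(\partial_2w_1,-\partial_1w_1)$, which is \eqref{identity}. Therefore
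\[
\sup_{x_2}\abs{w(x_1,x_2)}^2\le\Big(\abs{\bar w}+\frac12\int_{-1}^1\abs{\nabla w_1}\,dx_2\Big)^2
\le\int_{-1}^1\big(\abs{\bar w}^2+\abs{\nabla w_1}^2\big)\,dx_2 .
\]
Multiply by $\int_{-1}^1\abs{f}^2\,dx_2\le[f]^2$ and integrate in $x_1$. The choice $f=1$ gives $\norm{w}^2\le2X(w)^2$, and the last claim follows.
\end{proof}

We recall two standard facts \cite[Chapter III, Lemma 1.2 and Theorem 2.1]{Temam01}. Let $V\subset H\subset V'$ be a Hilbert triple with compact embeddings. A function $f\in L^2(0,T;V)$ with $f'\in L^2(0,T;V')$ belongs to $C([0,T];H)$ and satisfies $\od{}{t}\norm{f}_H^2=2\langle f',f\rangle$ (Lions--Magenes). A family of such functions that is bounded in these two norms is precompact in $L^2(0,T;H)$ (Aubin--Lions).

About the reference solution we need only the following known bounds. The mean of $u$ is conserved by \eqref{Bous}, so there is one attractor for each value of the mean, and any of them may be used below.

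\begin{theorem}[{\cite[Theorem 3.1 and Section 4.1]{CJTW}, \cite[Lemma 2.1]{FMT}}]\label{attractor}
For each value of $\bar u$, system \eqref{Bous} has a global attractor in $V_0\times V_1$. Solutions in it are strong, that is, they satisfy \eqref{weak} and \eqref{strong} below for every $T$. They obey $\abs{\theta}\le1$, and $\norm{\nabla u}$, $\norm{\Delta u}$ and $\norm{\nabla\theta}$ are bounded by constants that depend only on $\nu$, $\kappa$ and $L$.
\end{theorem}

\section{Convergence Results}\label{conv}

The functional form of \eqref{DA} is
\begin{subequations}\label{DA_fun}
\begin{align}
&\od{v}{t}+\nu A_0v+B(v,v)=\cP_\sigma\big(\eta\be_2-\mu(I_hv_1-I_hu_1)\be_1\big),&& v(0)=v_0,\\
&\od{\eta}{t}+\kappa A_1\eta+v\cdot\nabla\eta=v_2,&&\eta(0)=\eta_0.
\end{align}
\end{subequations}
We seek solutions in the class
\begin{equation}\label{weak}
\begin{aligned}
&v\in C([0,T];V_0)\cap L^2(0,T;D(A_0)),&& v'\in L^2(0,T;H_0),\\
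&\eta\in C([0,T];H_1)\cap L^2(0,T;V_1),&&\eta'\in L^2(0,T;V_1'),
\end{aligned}
\end{equation}
and call them strong if, in addition,
\begin{equation}\label{strong}
\eta\in C([0,T];V_1)\cap L^2(0,T;D(A_1)),\qquad\eta'\in L^2(0,T;H_1).
\end{equation}

\begin{theorem}\label{main}
Let $(u,\theta)$ be a solution in the global attractor of \eqref{Bous}, with vorticity $\omega=\partial_1u_2-\partial_2u_1$. Suppose that
\begin{equation}\label{mu}
\mu\ge2(K+\nu),\qquad\text{where}\quad K=\frac{4}{\nu\kappa^2}+\frac2\nu\sup_{t\ge0}\,[\omega(t)]^2 .
\end{equation}
Suppose also that either \eqref{app} holds and $4\mu c_0^2h^2\le\nu$, or \eqref{app2} holds and $16\mu c_0^2h^2\le\nu$. Put $\gamma=\min\{\nu/4,\pi^2\kappa/2\}$.
\begin{enumerate}
\item For $(v_0,\eta_0)\in V_0\times H_1$ and every $T>0$, system \eqref{DA_fun} has a unique solution in the class \eqref{weak}. It depends continuously on the initial data in $V_0\times H_1$, and
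\[
\norm{u(t)-v(t)}_{V_0}^2+\norm{\theta(t)-\eta(t)}_{H_1}^2=O(e^{-\gamma t})\quad\text{as }t\to\infty .
\]
\item If moreover $\eta_0\in V_1$, then the solution is strong. It depends continuously on the initial data in $V_0\times V_1$, and
\[
\norm{u(t)-v(t)}_{V_0}^2+\norm{\theta(t)-\eta(t)}_{V_1}^2=O(e^{-\gamma t})\quad\text{as }t\to\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorems 3.1 and 3.2 of \cite{FLT}. Since $\norm{\omega}=\norm{\nabla u}$ and $\norm{\nabla\omega}=\norm{A_0u}$, inequality \eqref{trace} gives
\[
K\le\sup_{t\ge0}\,c\,\Big(\frac1{\nu\kappa^2}+\frac{\norm{\nabla u}^2}{\nu}+\frac{\norm{A_0u}^2}{\nu}\Big),\qquad c=4+\frac2L .
\]
By Theorem \ref{attractor}, this is bounded in terms of $\nu$, $\kappa$ and $L$. Part (1) is stated in \cite{FLT} for $\mu\ge2(K_1+\nu)$, where $K_1$ bounds a sum of nonnegative terms that includes these three. The generic constant $c$ is left unspecified there and absorbs the Ladyzhenskaya constant of $\Omega$. Part (2) is stated there for $\mu\ge2(K_1+\nu)+2K_2$, where $K_2$ involves $\norm{\Delta\theta}$; we do not need this increase. The condition on $h$ in \cite{FLT} is the same as ours for \eqref{app}, and has $32$ in place of $16$ for \eqref{app2}.
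\end{remark}

The hypotheses on $I_h$ and $h$ are used only through their common consequence
\begin{equation}\label{H}
\mu\norm{\varphi-I_h\varphi}\le\tfrac12\sqrt{\mu\nu}\,\norm{\varphi}_{H^1}+\tfrac{\nu}{16}\norm{\varphi}_{H^2}.
\end{equation}
Let $\Theta=\theta-x_2$, which is the total temperature up to a constant. The errors $w=u-v$ and $\xi=\theta-\eta$ satisfy
\begin{subequations}\label{err}
\begin{align}
&\od{w}{t}+\nu A_0w+B(u,u)-B(v,v)=\cP_\sigma\big(\xi\be_2-\mu (I_hw_1)\be_1\big),\qquad v=u-w,\label{w}\\
&\od{\xi}{t}+\kappa A_1\xi+v\cdot\nabla\xi+w\cdot\nabla\Theta=0.\label{xi}
\end{align}
\end{subequations}
The difference of any two solutions of \eqref{DA_fun} also satisfies \eqref{err}, with the first solution in the role of $(u,\theta)$, because the observations cancel. For this reason $(u,\theta)$ is an arbitrary pair in the next proposition. We abbreviate
\begin{gather*}
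X=X(w),\qquad Y=\norm{Sw},\qquad Z=\norm{\nabla\xi},\\
E=\norm{S^{1/2}w}^2+\frac{1}{\nu\kappa}\norm{\xi}^2,\qquad D=\frac\nu4Y^2+\frac1{2\nu}Z^2 .
\end{gather*}
Thus $E^{1/2}$ is an equivalent norm on $V_0\times H_1$, and $X^2\le E$. By \eqref{S} and the Poincar\'e inequality, $\gamma E\le D$.

\begin{proposition}\label{energy}
Assume \eqref{H}. Let $(u,\theta)$ be any pair in the class \eqref{weak}, and let $(w,\xi)$ solve \eqref{err} in the same class. Then, for almost every $t$,
\begin{equation}\label{E}
\od{E}{t}+D\le(\alpha-\mu)X^2,\qquad\text{where}\quad\alpha=2\nu+\frac{4[\omega]^2}{\nu}+\frac{[\Theta]^2}{\nu\kappa^2}.
\end{equation}
If $\theta$ and $\xi$ also satisfy \eqref{strong}, then, with $C=C(\nu,\kappa,L)$,
\begin{equation}\label{Z}
\od{}{t}Z^2+\kappa\norm{A_1\xi}^2\le C\big(\norm{u}_{L^\infty}^2+D\big)Z^2+C\norm{\nabla\Theta}^2D .
\end{equation}
\end{proposition}

\begin{proof}
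Let $\zeta=\curl w$. The field $N=(u\cdot\nabla)u-(v\cdot\nabla)v$ has mean zero, and $\curl N=w\cdot\nabla\omega+v\cdot\nabla\zeta$. Since $\norm{\nabla\zeta}=\norm{\Delta w}\le Y$, Lemma \ref{key} gives
\[
-(N,Sw)=-(\curl N,\zeta)=(\omega w,\nabla\zeta)\le[\omega]XY .
\]
By \eqref{H}, Lemma \ref{key} and \eqref{S}, the interpolation error $r=\mu(w_1-I_hw_1)$ satisfies $\norm{r}\le\sqrt{\mu\nu}\,X+\frac\nu8Y$. Also $(A_0w,Sw)=Y^2-\norm{\bar w}^2\ge Y^2-X^2$. Testing \eqref{w} with $Sw$, we therefore obtain
\begin{align*}
\frac12\od{}{t}\norm{S^{1/2}w}^2+\nu Y^2+(\mu-\nu)X^2
&\le\Big(\sqrt{\mu\nu}\,X+\frac\nu8Y+[\omega]X+\frac Z\pi\Big)Y\\
&\le\frac{7\nu}8Y^2+\Big(\frac\mu2+\frac{2[\omega]^2}{\nu}\Big)X^2+\frac{Z^2}{4\nu}.
\end{align*}
In the last line, Young's inequality spends $\frac\nu2Y^2$ on the first product and $\frac\nu8Y^2$ on each of the last two, and we used $\pi^2\ge8$.

Next we test \eqref{xi} with $\xi$. Since $\xi=0$ at $x_2=\pm1$, we may integrate by parts, and Lemma \ref{key} gives
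\[
\frac12\od{}{t}\norm{\xi}^2+\kappa Z^2=(\Theta w,\nabla\xi)\le[\Theta]XZ\le\frac\kappa2Z^2+\frac{[\Theta]^2}{2\kappa}X^2 .
\]
Multiplying the velocity inequality by $2$ and this one by $2/(\nu\kappa)$, and adding, we get \eqref{E}.

Finally, testing \eqref{xi} with $A_1\xi$ gives
\[
\od{}{t}Z^2+\kappa\norm{A_1\xi}^2\le\frac2\kappa\Big(\norm{u-w}_{L^\infty}^2Z^2+\norm{w}_{L^\infty}^2\norm{\nabla\Theta}^2\Big).
\]
This implies \eqref{Z}, because $\norm{w}_{L^\infty}^2\le C\norm{w}_{H^2}^2\le CD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness and continuous dependence.}
For every pair $(u,\theta)$ in the class \eqref{weak}, we have $\alpha\in L^1(0,T)$ by \eqref{trace}, and $\norm{u}_{L^\infty}^2\in L^1(0,T)$. Gronwall's inequality applied to \eqref{E}, and then in the strong case to \eqref{Z}, gives
\begin{align}
\sup_{[0,T]}E+\int_0^TD\,dt&\le C_TE(0),\label{G1}\\
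\sup_{[0,T]}Z^2+\int_0^T\norm{A_1\xi}^2\,dt&\le C_T\big(Z(0)^2+E(0)\big).\label{G2}
\end{align}
Here $C_T$ depends only on $\nu$, $\kappa$, $L$, $T$, the pair $(u,\theta)$ and an upper bound for $E(0)$. Applied to the difference of two solutions of \eqref{DA_fun}, these bounds prove uniqueness and both statements of continuous dependence.

\emph{Existence.}
From now on $(u,\theta)$ is the reference solution, and it suffices to solve \eqref{err}. Let $(w^n,\xi^n)$ be the Galerkin approximations of \eqref{err} on the first $n$ eigenfunctions of $A_0$ and $A_1$. We leave $(u,\theta)$ untruncated and set $v^n=u-w^n$. The test functions $Sw^n$, $\xi^n$ and $A_1\xi^n$ lie in the Galerkin spaces, so Proposition \ref{energy} and \eqref{G1}--\eqref{G2} apply unchanged. Hence the approximations exist on $[0,T]$ and are bounded in
\[
L^\infty(0,T;V_0\times H_1)\cap L^2(0,T;D(A_0)\times V_1).
\]
Their time derivatives are bounded in $L^2(0,T;H_0\times V_1')$, since $H^2\subset L^\infty$ and
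\begin{gather*}
\norm{B(v^n,v^n)}\le\norm{v^n}_{L^\infty}\norm{\nabla v^n},\qquad\norm{I_hw^n_1}\le C\norm{w^n}_{H^2},\\
\norm{v^n\cdot\nabla\xi^n+w^n\cdot\nabla\Theta}_{V_1'}\le\norm{v^n}_{L^\infty}\norm{\xi^n}+\norm{w^n}_{L^\infty}\norm{\Theta}.
\end{gather*}
By the Aubin--Lions lemma, a subsequence converges weakly in these spaces and strongly in $L^2(0,T;V_0\times H_1)$. The linear terms, including the feedback, pass to the limit by weak convergence, and the quadratic terms by strong convergence. The limit solves \eqref{err} with the prescribed data, and lies in the class \eqref{weak} by the Lions--Magenes lemma. If $\eta_0\in V_1$, then \eqref{G2} bounds $\xi^n$ in $L^\infty(0,T;V_1)\cap L^2(0,T;D(A_1))$. The equation then bounds its time derivative in $L^2(0,T;H_1)$, so the limit also satisfies \eqref{strong}.

\emph{Convergence in $V_0\times H_1$.}
On the attractor $\abs{\Theta}\le2$, so $[\Theta]^2\le8$ and $\alpha\le2(K+\nu)\le\mu$. Thus \eqref{E} gives $\od{E}{t}+D\le0$. Since $\gamma E\le D$, we conclude that
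\begin{equation}\label{decay}
E(t)\le e^{-\gamma t}E(0),\qquad\int_t^\infty D\,ds\le E(t).
\end{equation}
This proves part (1).

\emph{Convergence in $V_0\times V_1$.}
By Theorem \ref{attractor}, $\norm{u}_{L^\infty}$ and $\norm{\nabla\Theta}$ are bounded in time. Since $Z^2\le2\nu D$, inequality \eqref{Z} gives $\od{}{t}Z^2\le M(1+Z^2)D$ for some constant $M$. Hence $G=\log(1+Z^2)$ satisfies
\[
\od{G}{t}\le MD,\qquad G\le2\nu D .
\]
For $t\ge1$, integrate the first inequality from $s$ to $t$ and average over $s\in(t-1,t)$. By \eqref{decay},
\[
G(t)\le(2\nu+M)\int_{t-1}^tD\,ds\le(2\nu+M)\,e^{-\gamma(t-1)}E(0).
\]
Therefore $Z(t)^2=e^{G(t)}-1=O(e^{-\gamma t})$, which proves part (2).
\end{proof}

\end{document}
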